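\documentclass[12pt,a4paper]{amsart}
\usepackage{a4wide,amsmath,amssymb,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\RR}{\mathcal{R}}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}
\title[Surjunctivity of symbolic varieties]{Surjunctivity of symbolic varieties over arbitrary algebraically closed fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{37B15, 14A10, 37B10, 68Q80}
\keywords{cellular automaton, algebraic variety, surjunctive group, Ax--Grothendieck theorem}
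\begin{abstract}
We prove that every injective algebraic cellular automaton over a surjunctive group is surjective, for every algebraic variety over every algebraically closed field. This removes the completeness or uncountability hypothesis from theorems of Ceccherini-Silberstein, Coornaert, and Phung, and of Phung. The hypothesis on the group is necessary.
\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper determines the groups over which the Ax--Grothendieck theorem extends to cellular automata, with no restriction on the variety or on the algebraically closed ground field. We begin with the definitions.

Let $G$ be a group and $A$ a set. The group acts on the set $A^G$ of \emph{configurations} by $(gx)(h)=x(g^{-1}h)$. A map $\tau\colon A^G\to A^G$ is a \emph{cellular automaton} if
\[
\tau(x)(g)=\mu((g^{-1}x)|_M)\qquad(x\in A^G,\ g\in G)
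\]
for some finite \emph{memory set} $M\subset G$ and some $\mu\colon A^M\to A$. It is \emph{reversible} if it has an inverse which is a cellular automaton. Following Gottschalk, $G$ is \emph{surjunctive} if all injective cellular automata over $G$ with finite alphabet $A$ are surjective. Sofic groups are surjunctive \cite{Gro,Wei}. A non-surjunctive group has recently been constructed in \cite{OAI}.

Let $K$ be an algebraically closed field. As in \cite{CCP}, a \emph{variety} over $K$ is any $K$-scheme of finite type. A cellular automaton with alphabet $X(K)$, where $X$ is a variety, is \emph{algebraic} if $\mu$ can be taken to come from a morphism $X^M\to X$.

For trivial $G$, injective algebraic cellular automata are surjective by the Ax--Grothendieck theorem \cite{Ax}. The extension to infinite groups was initiated by Gromov \cite{Gro}; see also \cite{CC}. Ceccherini-Silberstein, Coornaert, and Phung \cite[Theorem~1.2]{CCP} obtained it for locally residually finite groups, provided that $X$ is complete or $K$ is uncountable. Phung \cite[Theorem~B]{PhLEF} then treated all surjunctive groups for uncountable $K$. Without completeness or uncountability, there are results under additional assumptions on $\tau$, for instance that $\mu$ is a homomorphism of algebraic groups \cite{PhSofic}, or that $\tau$ has an algebraic left inverse \cite[Theorem~C]{PhKap}. We show that no such assumption is needed.

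\begin{theorem}\label{t:main}
Let $G$ be a surjunctive group and let $X$ be a variety over an algebraically closed field $K$. Then every injective algebraic cellular automaton $\tau\colon X(K)^G\to X(K)^G$ is surjective, and indeed reversible.
\end{theorem}

To our knowledge, surjectivity is new already for $G=\Z^2$, $K=\overline{\F}_p$, and affine spaces $X$. Since finite sets are varieties, the class of groups cannot be enlarged.

\begin{corollary}
Let $K$ be any algebraically closed field. A group $G$ is surjunctive if and only if, for every variety $X$ over $K$, all injective algebraic cellular automata $X(K)^G\to X(K)^G$ are surjective.
\end{corollary}

Groups that are locally embeddable into finite groups (LEF) are sofic. Phung \cite[Theorem~A]{PhLEF}, extending \cite[Theorem~1.4]{CCP}, proved the next statement for reversible $\tau$. By Theorem~\ref{t:main}, injectivity suffices.

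\begin{corollary}
Let $G$ be a LEF group and let $X$ be a reduced separated variety over an algebraically closed field $K$ of characteristic $0$. Then every injective algebraic cellular automaton $\tau\colon X(K)^G\to X(K)^G$ has an algebraic inverse.
\end{corollary}

Over an uncountable field, a compactness argument turns injectivity into a finite condition, which can be transferred to finite fields. This is the method of \cite{PhLEF}, in the tradition of Ax, Grothendieck, and Gromov. Over a countable field compactness fails, and there is no a priori reason for injectivity to survive an extension of scalars (see Example~\ref{ex:scalars}). We show that it does survive outside a set of infinite codimension. Reduction to a large finite field then gives a cellular automaton which is only \emph{almost} injective. The second part of the proof uses omitted patterns to repair this defect exactly, which is what allows us to work with all surjunctive groups.

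Weighing an omitted pattern against a small loss of information is the idea of the Gromov--Weiss theorem. We also use markers in the manner of Krieger \cite{Kri}, the method of conditional probabilities \cite{ES} in a continuous form inspired by Bernshteyn \cite{Ber}, and tournaments constructed by Erd\H{o}s \cite{Erd}.

Section~\ref{s:ca} introduces notation. Sections~\ref{s:lf} and~\ref{s:crit} contain the geometric and the combinatorial parts of the argument, and are independent of each other. Theorem~\ref{t:main} is proved in Section~\ref{s:surj}, and the hypotheses are discussed in Section~\ref{s:ex}. The standard facts (A1)--(A7) that we use are listed in Appendix~\ref{s:app}.

\section{Cellular automata}\label{s:ca}

\subsection{Local maps}
Elements of $G$ are also called \emph{sites}. Configuration spaces carry the prodiscrete topology. A continuous equivariant map between configuration spaces with finite alphabets is called \emph{local}. Local self-maps are cellular automata \cite[Theorem~1.8.1]{Book}.

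We always take memory sets $M$ containing $1$. For finite $R\subset G$, put $R^-=\{g:gM\subset R\}$. Then $\tau$ induces a map $\tau_R\colon A^R\to A^{R^-}$.

\subsection{Restriction to a subgroup}\label{ss:res}
The rule $\mu$ defines a cellular automaton over any subgroup containing $M$. Injectivity, surjectivity, and reversibility do not depend on the subgroup \cite[Theorem~1.2]{Ind}. In particular, subgroups of surjunctive groups are surjunctive. We therefore assume from now on that $G$ is countable.

\subsection{Labels and types}
Let $I$ be a finite set and let $A=\bigsqcup_{i\in I}A_i$, with all $A_i$ non-empty. Letters in $A_i$ have \emph{label} $i$. We say that $\tau\colon A^G\to A^G$ \emph{lies over} a cellular automaton $\bar\tau\colon I^G\to I^G$ if $\tau(x)$ has labels $\bar\tau(c)$ whenever $x$ has labels $c$.

A \emph{type} is a pair $\theta=(c,H)$, where $c\in I^G$ and $H$ is a subgroup of $G$ fixing $c$. The types form a closed, hence compact, subspace $\Theta$ of $I^G\times\{0,1\}^G$. Put $\theta^*=(\bar\tau(c),H)$ and
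\[
A_\theta=\{x\in A^G: x\text{ has labels }c\text{ and is fixed by }H\}\cong\prod_{Hg\in H\backslash G}A_{c(g)}.
\]
Then $\tau(A_\theta)\subset A_{\theta^*}$. For finite $E\subset G$, the set of restrictions $A_\theta|_E$ depends only on $c|_E$ and $H\cap EE^{-1}$. It is thus a locally constant function of $\theta$.

\section{Locally finite morphisms}\label{s:lf}

Fix an algebraically closed extension $L$ of $K$ with $|L|>|K|$. Let $(X_v)_{v\in V}$ and $(Y_w)_{w\in W}$ be countable families of irreducible reduced varieties over $K$. For $S\subset V$, write $X_S=\prod_{v\in S}X_v$ and $x_S=(x_v)_{v\in S}$, and similarly for $Y$. A \emph{locally finite morphism} $f\colon X_V\to Y_W$ is a family of morphisms $X_{M_w}\to Y_w$, where the sets $M_w\subset V$ are finite and non-empty, and each $v$ belongs to finitely many of them.

A point $x\in X_V(L)$ is \emph{generic on} $S$ if $x_B$ is generic in $X_B$ over $K$ for all finite $B\subset S$. It is \emph{almost generic} if it is generic on a cofinite subset of $V$. This section is devoted to the following result.

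\begin{theorem}\label{t:lf}
Let $f\colon X_V\to Y_W$ be a locally finite morphism which is injective on $X_V(K)$.
\begin{enumerate}[label=\rm(\roman*)]
\item The map $f$ is injective on the set of almost generic points.
\item Given $v_0\in V$ and $N\ge1$, there are a finite set $B\ni v_0$ and a closed subset $Z\subset X_B$ of codimension at least $N$ with the following property. If $x,x'\in X_V(L)$ satisfy $x_B,x'_B\notin Z$, and $f(x)_w=f(x')_w$ whenever $M_w\subset B$, then $x_{v_0}=x'_{v_0}$.
\item If $X_V(K)\to Y_C(K)$ is surjective for every finite $C\subset W$, then $f$ is bijective on $K$-points and on $L$-points.
\end{enumerate}
\end{theorem}

For finite $B\subset V$, consider the finite sets
\[
B^+=\{w:M_w\cap B\ne\varnothing\},\qquad \partial B=\Bigl(\bigcup_{w\in B^+}M_w\Bigr)\setminus B.
\]
We have $f(x)_{B^+}=f_B(x_B,x_{\partial B})$ for a morphism $f_B$, while $f(x)_{W\setminus B^+}$ depends only on $x_{V\setminus B}$.

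\begin{proof}[Proof of Theorem~\ref{t:lf}.(i)]
Fix $v_0\in V$. A \emph{collision} is a pair $(x,x')$ of almost generic points with $f(x)=f(x')$ and $x_{v_0}\ne x'_{v_0}$. Given a collision and a finite set $C\ni v_0$, we construct a new collision whose coordinates in $C$ are $K$-points, without changing the coordinates in $C$ that already are. Repeating this along an exhaustion of $V$ yields in the limit two distinct $K$-points with the same image. Hence no collision exists.

Let $e=(x_C,x'_C)$ and let $Z$ be its locus over $K$. Choose a finite $B_0\supset C$ off which $x$ and $x'$ are generic. Choose a finite $B\supset B_0$ so large that $e$ has the same transcendence degree over $K(x_{B\setminus B_0})$ as over $K(x_{V\setminus B_0})$, and likewise for $x'$. Since $x_{B\setminus B_0}$ and $x_{V\setminus B}$ are algebraically independent over $K$, transitivity shows that $e$ and $x_{V\setminus B}$ are independent over $K$. So are $e$ and $x'_{V\setminus B}$.

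Let $k$ be the algebraic closure in $L$ of $K(f(x)_{W\setminus B^+})$. It is contained in the algebraic closures of both $K(x_{V\setminus B})$ and $K(x'_{V\setminus B})$. Put $u=x_{\partial B}$ and $u'=x'_{\partial B}$. Let $T$, $T'$, and $\Xi$ be the loci over $k$ of $u$, $u'$, and $(x_B,u,x'_B,u')$. By the independence just proved, the projections
\[
\Xi\to Z_k\times T,\qquad \Xi\to Z_k\times T'
\]
are dominant. By (A4), both are flat on a dense open subset $\Xi^0$. Shrinking it, we may assume that all its points $(p,t,p',t')$ satisfy
\begin{equation}\label{e:coll}
f_B(p,t)=f_B(p',t'),\qquad p_{v_0}\ne p'_{v_0},
\end{equation}
because these constructible conditions hold at the generic point.

The image of $\Xi^0$ in $Z_k$ is non-empty and open, so it contains some $z\in Z(K)$. The fiber $\Xi^0_z$ is non-empty and flat over both $T$ and $T'$. Let $(p,t,p',t')$ be an $L$-point which is generic over $k$ in one of its irreducible components. Then $t$ and $t'$ are generic in $T$ and $T'$. By (A2), there are $\sigma,\sigma'\in\Aut(L/k)$ with $\sigma u=t$ and $\sigma'u'=t'$. The points
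\[
\tilde x=(p,\sigma x_{V\setminus B}),\qquad \tilde x'=(p',\sigma'x'_{V\setminus B})
\]
are almost generic. Their images agree on $B^+$ by \eqref{e:coll}, and off $B^+$ because $\sigma$ and $\sigma'$ fix $k$. Thus they form a collision with $(\tilde x_C,\tilde x'_C)=z$. The coordinates of $e$ that were $K$-points are constant on $Z$, so they have not changed.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:lf}.(ii)]
Suppose that, for every finite $B$, the point $x_B$ avoids all closed subsets of $X_B$ of codimension at least $N$ defined over $K$. The codimension $\delta(B)$ of the locus of $x_B$ is then bounded, and $\delta(B\sqcup B')\ge\delta(B)+\delta(B')$. If $B$ maximizes $\delta$, it follows that $x$ is generic off $B$.

By (i), these avoidance conditions on $x$ and $x'$ are incompatible with $f(x)=f(x')$ and $x_{v_0}\neq x'_{v_0}$. By (A1), finitely many of the conditions are already incompatible. Take for $B$ the set of indices they involve, together with $v_0$, and for $Z$ the union of the pull-backs to $X_B$ of the closed sets they involve.
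\end{proof}

The last assertion requires a lemma, in which points are closed points over an algebraically closed field.

\begin{lemma}\label{l:rigid}
Let $P,Y',Y''$ be irreducible reduced varieties, let $\Phi=(\Phi',\Phi'')\colon P\to Y'\times Y''$ be an injective dominant morphism, and let $h\colon P\to Q$ be a morphism of varieties. Suppose that $\Phi'(p_1)=\Phi'(p_2)$ implies $h(p_1)=h(p_2)$ for $p_1,p_2$ in a dense open subset $P^0$. Then this holds for all $p_1,p_2\in P$.
\end{lemma}

\begin{proof}
Let $\nu\colon\tilde P\to P$, $\tilde Y'$, and $\tilde Y''$ be the normalizations. The lift $\tilde\Phi\colon\tilde P\to\tilde Y'\times\tilde Y''$ is dominant and quasi-finite, hence universally open by (A5). So is its first component $\tilde\Phi'$. The two projections of $\tilde P\times_{\tilde Y'}\tilde P$ are therefore open, and the pairs lying over $P^0\times P^0$ are dense in this fibered product. Consequently, if $U\subset\tilde P$ is the preimage under $h\nu$ of an affine open subset of $Q$, then $h\nu$ is constant on the intersection of $U$ with each fiber of $\tilde\Phi'$.

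Now let $\Phi'(p_1)=\Phi'(p_2)$. Lift $p_i$ to $q_i\in\tilde P$, and choose such a set $U_i\ni q_i$. The two sets $\{z\in\tilde Y'':(\tilde\Phi'(q_i),z)\in\tilde\Phi(U_i)\}$ are open and non-empty, so they have a common point $z$. Take $r_i\in U_i$ with $\tilde\Phi(r_i)=(\tilde\Phi'(q_i),z)$. Then $\Phi(\nu r_1)=\Phi(\nu r_2)$, whence $\nu r_1=\nu r_2$, and $h(p_1)=h(\nu r_1)=h(\nu r_2)=h(p_2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:lf}.(iii)]
Fix $v_0$, take $B$ and $Z$ from (ii) with $N=1$, and put $C=\{w:M_w\subset B\}\subset B^+$. Let $x$ be generic on $V$, and define $k$, $u$, $T$ from $x$ and $B$ as in the proof of (i). By hypothesis $f(x)$ is generic on $W$, so $f(x)_{B^+}$ is generic over $k$. Hence
\[
\Phi=f_B\colon (X_B)_k\times T\to (Y_C)_k\times(Y_{B^+\setminus C})_k
\]
is dominant. Suppose that $\Phi(p_1,t_1)=\Phi(p_2,t_2)$ for $L$-points with $t_1,t_2$ generic in $T$. Write $t_i=\sigma_iu$ with $\sigma_i\in\Aut(L/k)$. The almost generic points $(p_i,\sigma_ix_{V\setminus B})$ have the same image, so $(p_1,t_1)=(p_2,t_2)$ by (i). By (A1), there is a dense open $T^0\subset T$ such that $\Phi$ is injective on $P=(X_B)_k\times T^0$.

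Apply Lemma~\ref{l:rigid} with $h(p,t)=p_{v_0}$ and $P^0=(X_B\setminus Z)_k\times T^0$. As the first component of $\Phi$ does not involve $t$, we find that $f(x')_C$ determines $x'_{v_0}$ for all $x'\in X_V(k)$. By (A3), the same holds over $L$. In particular, $f$ is injective on $L$-points.

Finally, let $y$ be a $K$-point or an $L$-point of $Y_W$. Choose points $x^{(n)}$ over the same field whose images agree with $y$ on finite sets exhausting $W$. Each coordinate of $x^{(n)}$ is eventually constant, and the limit is a preimage of $y$.
\end{proof}

\section{A criterion for non-surjunctivity}\label{s:crit}

We now turn to finite alphabets. Logarithms are in base $2$, and $h(t)=-t\log t-(1-t)\log(1-t)$.

\begin{theorem}\label{t:crit}
Let $A=\bigsqcup_{i\in I}A_i$ be finite, put $a=|A|+1$, and let $\tau\colon A^G\to A^G$ be a cellular automaton with memory set $M$ lying over $\bar\tau$. Let $F,E,R$ be finite subsets of $G$ with $1\in F\subset E$ and $FM\subset R$, and let $0<\varepsilon\le1/4$. Suppose that the types are divided into \emph{regular} and \emph{singular} ones, and that the following hold.
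\begin{enumerate}[label=\rm(C\arabic*)]
\item If $(c',H')$ is regular, then so is every type $(c,H)$ with $\bar\tau(c)|_F=\bar\tau(c')|_F$ and $H'\cap F\subset H$.
\item If $\theta,\theta'$ are regular, $x\in A_\theta$, $x'\in A_{\theta'}$, and $\tau(x)|_F=\tau(x')|_F$, then $x(1)=x'(1)$.
\item If $\theta$ is singular, then $\tau(A_\theta)|_E\ne A_{\theta^*}|_E$.
\item For every $\theta$ there is a map $\delta\colon A^{R^-}\to A$ such that $\delta(\tau_R(p))=p(1)$ for all but a proportion at most $\varepsilon$ of the patterns $p\in A_\theta|_R$.
\item The number $\gamma=h(2\varepsilon)+2\varepsilon\log a$ satisfies $|E|^2\gamma<a^{-|E|}$.
\end{enumerate}
If a singular type exists, then $G$ is not surjunctive.
\end{theorem}

We shall run $\tau$ on many layers at once, after a recoding which makes most layers decodable at every site. Condition (C3) frees enough space to store the corrections. Since configurations may have symmetries, each step must respect their stabilizers.

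\subsection{The alphabet}
The set $D=EE^{-1}$ is symmetric and contains $E$. By (C5), we can fix an integer $r\geq 1$ with
\begin{equation}\label{e:r}
|D|\Bigl(\gamma+\frac{|R|\log a}{r}\Bigr)<a^{-|E|}.
\end{equation}
Let $n$ be a large integer and $m=rn$. Below, $O(1)$ denotes a bound independent of $n$.

Write $A^{[n]}=\bigsqcup_iA_i^n$. A configuration or pattern over $A^{[n]}$ consists of $n$ \emph{layers} over $A$, all with the same labels. Let $B$ be a set of cardinality $2^{\lfloor ma^{-|E|}\rfloor}$, and put
\[
\Omega=(A^{[m]}\times B)^G.
\]
We write $\omega\in\Omega$ as $(x_1,\dots,x_r,b)$, where $b\in B^G$ and the \emph{blocks} $x_l\in(A^{[n]})^G$ have common labels $c$. Put $\theta(\omega)=(c,\Stab(\omega))$, and let $\Sigma$ be the set of $\omega$ for which $\theta(\omega)$ is singular.

The set $\Sigma$ is open by (C1), since $\Stab(\omega')\cap F\subset\Stab(\omega)$ for $\omega'$ near $\omega$. It is also non-empty. Indeed, given a singular type $(c,H)$, take $\omega$ with labels $c$ such that $b$ equals one letter on $H$ and another off $H$. Then $\Stab(\omega)\subset H$, so $\omega\in\Sigma$ by (C1).

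Call a pattern in $(A^{[n]})^R$ \emph{good} if there is a map $\delta\colon A^{R^-}\to A$ such that $\delta(\tau_R(p))=p(1)$ for all but at most $2\varepsilon n$ of its layers $p$, and \emph{bad} otherwise. If $\theta$ is regular, all patterns in $(A_\theta|_R)^n$ are good by (C2). For any $\theta$, Chebyshev's inequality and (C4) bound the proportion of bad patterns in $(A_\theta|_R)^n$ by $1/(\varepsilon n)$. We take $n$ so large that this is less than $(2|R|)^{-|R|}$.

\subsection{Recoding}
Let $\mathcal E$ consist of a symbol $0$ and of the total preorders on $R^{-1}R$.

\begin{lemma}\label{l:recode}
Let $\kappa\colon\Omega\to\N$ be a locally constant function such that $\kappa(\omega)$ determines $\omega(1)$, and let $1\le l\le r$. There are local maps $\omega\mapsto z\in(A^{[n]})^G$ and $\omega\mapsto e\in\mathcal E^G$ such that:
\begin{enumerate}[label=\rm(\alph*)]
\item $z$ has labels $c$, and the pair $(z,e)$ determines $x_l$;
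\item if $e(g)\ne0$, then $t^{-1}\omega\in\Sigma$ for some $t\in gR^{-1}$;
\item if $\kappa$ is injective on the set $\{u^{-1}\omega:u\in R\}$, then $z|_R$ is good.
\end{enumerate}
\end{lemma}

\begin{proof}
For each $i$ and each subset $W\subset A_i^n$ containing at least half of the elements, fix an injection $\iota_W\colon A_i^n\setminus W\to W$. Call $\kappa(g^{-1}\omega)$ the \emph{rank} of $g$. Sites of equal rank have equal labels. We define $z$ by induction on the rank.

Suppose $z$ is defined at all sites of rank less than $j$. For $t\in G$, let $\Pi(t,j)$ be the set of $p\in\prod_{u\in R}A_{c(tu)}^n$ such that
\begin{itemize}
\item $p(u)=z(tu)$ if $tu$ has rank less than $j$;
\item $p(u)=p(u')$ if $tu$ and $tu'$ have the same rank, and this rank is at least $j$.
\end{itemize}
Let $\beta(t,j)$ be the proportion of bad patterns in $\Pi(t,j)$. For $g$ of rank $j$, let $W(g)$ be the set of $w\in A_{c(g)}^n$ such that, for every $u\in R$, the proportion of bad patterns in
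\[
\{p\in\Pi(gu^{-1},j):p(u)=w\}
\]
is at most $2|R|\beta(gu^{-1},j)$. As $w$ varies, these sets partition $\Pi(gu^{-1},j)$ into equal parts. By Markov's inequality, each $u$ excludes a proportion at most $1/(2|R|)$ of the letters $w$. Hence $W(g)$ contains at least half of $A_{c(g)}^n$.

If $x_l(g)\in W(g)$, put $z(g)=x_l(g)$ and $e(g)=0$. Otherwise, put $z(g)=\iota_{W(g)}(x_l(g))$, and let $e(g)$ be the preorder on $R^{-1}R$ given by the ranks of the sites of $gR^{-1}R$. There are finitely many ranks, so $z$ and $e$ are local. The set $W(g)$ can be computed from this preorder and from $z$, which proves (a).

Let $H=\Stab(t^{-1}\omega)$. If $Hu=Hu'$, then $(tu)^{-1}\omega=(tu')^{-1}\omega$, so $tu$ and $tu'$ have the same rank and the same value of $z$. Thus $\Pi(t,j)\subset(A_{\theta(t^{-1}\omega)}|_R)^n$. If $t^{-1}\omega\notin\Sigma$, it follows that $\Pi(t,j)$ contains no bad pattern. If this is so for all $t\in gR^{-1}$, then $W(g)=A_{c(g)}^n$. This proves (b).

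Under the hypothesis of (c), two sites of $R$ have the same rank exactly when they lie in the same right coset of $\Stab(\omega)$. Hence $\Pi(1,0)=(A_{\theta(\omega)}|_R)^n$. If some $u\in R$ has rank $j$, then $\Pi(1,j+1)=\{p\in\Pi(1,j):p(u)=z(u)\}$, so that $\beta(1,j+1)\le2|R|\beta(1,j)$. If there is no such $u$, then $\Pi(1,j+1)=\Pi(1,j)$. For large $j$, we get $\Pi(1,j)=\{z|_R\}$ and $\beta(1,j)\le(2|R|)^{|R|}\beta(1,0)<1$.
\end{proof}

The hypothesis of (c) fails when $\omega$ has an approximate period which is not a true period. We make such failures rare by using a different scale for each block.

\begin{lemma}\label{l:scales}
There are local maps $z_l,e_l$ $(1\le l\le r)$ satisfying {\rm(a)} and {\rm(b)} such that, for all $\omega$ and $g$, the pattern $(g^{-1}z_l)|_R$ is bad for fewer than $|R|$ indices $l$.
\end{lemma}

\begin{proof}
Start with any $\kappa_1$ as in Lemma~\ref{l:recode}. Given $\kappa_l$, let $z_l,e_l$ be provided by that lemma. The set $\Omega_l$ of $\omega$ for which $z_l|_R$ is bad is compact. By (c), for each $\omega\in\Omega_l$ there are two distinct points of $R^{-1}\omega$ with the same value of $\kappa_l$. By compactness, they can be chosen to differ on a finite set $S_l\subset G$ independent of $\omega$. Let $\kappa_{l+1}$ be a locally constant function such that $\kappa_{l+1}(\omega)$ determines $\kappa_l(\omega)$ and $\omega|_{S_l}$.

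For every $\omega$, the number $|\kappa_l(R^{-1}\omega)|$ lies between $1$ and $|R|$. It is non-decreasing in $l$, and it increases from $l$ to $l+1$ whenever $\omega\in\Omega_l$. This gives the assertion for $g=1$, and equivariance gives the rest.
\end{proof}

From now on, $z=(z_1,\dots,z_r)\in(A^{[m]})^G$. Let $y\in(A^{[m]})^G$ be obtained by applying $\tau$ to each layer of $z$.

\subsection{Markers}
The set of $\omega$ with $e_l(1)\ne0$ for some $l$ is compact, and $\Sigma$ is a directed union of clopen sets. Hence there is a non-empty clopen $\Sigma_0\subset\Sigma$ such that (b) holds for all $l$ with $\Sigma_0$ in place of $\Sigma$.

Every $\omega_0\in\Omega$ has a clopen neighborhood $U$ with two properties. First, $\omega|_{EM}$, $z|_{EM}$, and membership in $\Sigma_0$ are constant on $U$. Second, $U\cap sU=\varnothing$ for all $s\in D\setminus\Stab(\omega_0)$. Cover $\Omega$ by such neighborhoods $U_1,\dots,U_k$ of distinct points $\omega_1,\dots,\omega_k$.

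Given $\omega$, the \emph{model} of a site $g$ is $\omega_j$, where $j$ is minimal with $g^{-1}\omega\in U_j$. Write $\theta_g=(c_g,H_g)$ for the type $\theta(\omega_j)$. Since $z$ is equivariant, the choice of the $U_j$ gives:
\begin{enumerate}[label=(M\arabic*)]
\item each layer of $g^{-1}z$ agrees on $EM$ with an element of $A_{\theta_g}$, and $b(gs)=b(g)$ for all $s\in H_g\cap F$.
\end{enumerate}
Run through the indices $j$ with $\omega_j\in\Sigma$ in increasing order. At stage $j$, mark all sites with model $\omega_j$ that do not lie in $tD$ for a site $t$ marked at an earlier stage. The resulting set $T$ of \emph{markers} depends locally on $\omega$, and:
\begin{enumerate}[label=(M\arabic*),start=2]
\item $\theta_t$ is singular for $t\in T$, and $\theta_g$ is regular for $g\notin TD$;
\item if $t,ts\in T$ with $s\in D$, then $t$ and $ts$ have the same model, and $s\in H_t$;
\item all $e_l$ vanish off $TDR$.
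\end{enumerate}
For the last part of (M3), note that $t^{-1}\omega\in U_j\cap sU_j$. For (M4), note that if $t^{-1}\omega\in\Sigma_0$, then the model of $t$ lies in $\Sigma_0$, so that $t\in TD$.

\subsection{The cellular automaton}
We first free the letters $b(t)$, $t\in T$. For non-empty sets $P\subsetneq Q\subset A^E$, we have
\[
(|Q|/|P|)^m\ge(1+a^{-|E|})^m\ge2^{ma^{-|E|}}\ge|B|,
\]
so we can fix an injection $P^m\times B\to Q^m$. For $t\in T$, put $P_t=\tau(A_{\theta_t})|_E$ and $Q_t=A_{\theta_t^*}|_E$. Then $P_t\subsetneq Q_t$ by (C3), and $(t^{-1}y)|_E\in P_t^m$ by (M1). Let $w_t\in Q_t^m$ be the image of $((t^{-1}y)|_E,b(t))$. Define
\[
y^\sharp(tu)=w_t(u)\quad(t\in T,\ u\in E),\qquad y^\sharp=y\ \text{ off }TE.
\]
This is consistent. Indeed, if $tu=t'u'$, then $t'=ts$ with $s=uu'^{-1}\in D$. By (M3), $t$ and $t'$ have the same model, so $w_t=w_{t'}$. Moreover $s\in H_t$, so $w_t(u)=w_t(su')=w_t(u')$. Note that $y^\sharp$ and $y$ have the same labels.

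The \emph{certificate} of a site $g$ records the following for each $l$. If $(g^{-1}z_l)|_R$ is good, it records a map $\delta$ witnessing this (the first in a fixed order), the set of layers on which $\delta$ errs, and their correct values at $g$. If the pattern is bad, it records $z_l(g)$. The certificate and $y$ together determine $z(g)$. By Lemma~\ref{l:scales} and the bound $\sum_{j\le2\varepsilon n}\binom nj\le2^{nh(2\varepsilon)}$, certificates can be written with $m\gamma+|R|n\log a+O(1)$ bits.

By \cite{Erd}, there is a finite tournament $\Lambda$ in which, for any $|D|$ or fewer vertices, some vertex beats them all. Here no vertex beats itself, and no two vertices beat each other. The \emph{header} of $t\in T$ consists of:
\begin{enumerate}[label=(\arabic*)]
\item a vertex of $\Lambda$, specified below;
\item the set $t^{-1}T\cap D$ and the pair $(P_t,Q_t)$;
\item the certificates of the sites $ts$, for $s\in D$;
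\item the values $e_l(ts)$, for $s\in DR$ and $1\le l\le r$;
\item a spare bit $\eta$, the same for all markers.
\end{enumerate}
This takes at most $m|D|(\gamma+|R|(\log a)/r)+O(1)$ bits. By \eqref{e:r}, if $n$ was chosen large enough, we can identify the set of possible headers with a subset of $B$. Fix a map $\lambda\colon B\to\Lambda$ which sends each header to its entry (1). As entry (1) of the header of $t$, take the first vertex that beats $\lambda(b(g))$ for all $g\in tD\setminus T$.

Let $b^\sharp(t)$ be the header of $t$ for $t\in T$, and let $b^\sharp=b$ off $T$. All these constructions are local, so for $\eta\in\{0,1\}$ we obtain a cellular automaton
\[
\Psi_\eta\colon\Omega\to\Omega,\qquad \Psi_\eta(\omega)=(y^\sharp,b^\sharp).
\]

\begin{proof}[Proof of Theorem~\ref{t:crit}]
Suppose that $\Psi_\eta(\omega)=\Psi_{\eta'}(\omega')=(y^\sharp,b^\sharp)$. Primes will denote objects attached to $\omega'$. We claim that $T=T'$. Otherwise, by symmetry, there is $t\in T\setminus T'$.

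Assume first that there is $t'\in T'\cap tD$. If $t'\in T$, the header at $t'$ gives $T\cap t'D=T'\cap t'D$, which is false since $t\in t'D$. If $t'\notin T$, the constructions for $\omega$ and for $\omega'$ show that $\lambda(b^\sharp(t))$ and $\lambda(b^\sharp(t'))$ beat each other, which is impossible.

Hence $T'\cap tD=\varnothing$, and $\theta'_t$ is regular by (M2). Let $s\in H'_t\cap F$. By (M1),
\[
b^\sharp(ts)=b'(ts)=b'(t)=b^\sharp(t).
\]
As $t\in T$ and no vertex beats itself, we must have $ts\in T$, so $s\in H_t$ by (M3). Thus $H'_t\cap F\subset H_t$. Moreover, $\bar\tau(c_t)$ and $\bar\tau(c'_t)$ both agree on $F$ with the labels of $t^{-1}y^\sharp$. By (C1), $\theta_t$ is regular, contrary to (M2). This proves the claim.

The headers for $\omega$ and $\omega'$ therefore coincide. Inverting the injections $P_t^m\times B\to Q_t^m$, we obtain $y=y'$ and $b=b'$. The certificates give $z=z'$ on $TD$. Off $TD$, the same equality follows layer by layer from (M1), (M2), and (C2). The headers and (M4) give $e_l=e'_l$ for all $l$. By Lemma~\ref{l:recode}.(a), $\omega=\omega'$.

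In particular, $\Psi_0$ is injective. If $\omega'\in\Sigma_0$, then $T'\ne\varnothing$, and the equality of headers forces $\eta=\eta'$. Hence $\Psi_1(\omega')$ is not in the image of $\Psi_0$, and $G$ is not surjunctive.
\end{proof}

\section{Surjunctivity}\label{s:surj}

Let $G$, $X$, $K$, and $\tau$ be as in Theorem~\ref{t:main}, with $X$ non-empty. We shall deduce that theorem from Theorems~\ref{t:lf} and~\ref{t:crit}.

Let $X_i$, $i\in I$, be the irreducible components of $X$, with their reduced structures. For each $c\in I^M$, choose $\bar\mu(c)\in I$ such that $\mu$ maps the irreducible variety $\prod_{g\in M}X_{c(g)}$ into $X_{\bar\mu(c)}$. This defines a cellular automaton $\bar\tau$ on $I^G$, and an algebraic cellular automaton $\hat\tau$ over $\hat X=\bigsqcup_iX_i$ which lifts $\tau$ and lies over $\bar\tau$.

For a type $\theta=(c,H)$, put $X_\theta=\prod_{Hg}X_{c(g)}$. Then $\hat\tau$ induces a morphism $X_\theta\to X_{\theta^*}$. It is locally finite, because the coordinate $Hg$ influences only the coordinates $Hgs^{-1}$, $s\in M$. It is injective on $K$-points, because $X_\theta(K)$ embeds in $X(K)^G$.

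Call $\theta$ \emph{full} if $\hat\tau(X_\theta(K))|_E=X_{\theta^*}(K)|_E$ for every finite $E$. The full types form a closed subset $\PP\subset\Theta$. By Theorem~\ref{t:lf}.(iii), if $\theta$ is full, then $X_\theta\to X_{\theta^*}$ is bijective on $K$-points and on $L$-points.

\begin{lemma}\label{l:up}
Let $(c_0,H_0)$ be full, and let $H\supset H_0$ be a subgroup fixing $d=\bar\tau(c_0)$. Then $H$ fixes $c_0$, the type $(c_0,H)$ is full, and $c_0$ is the only preimage of $d$ fixed by $H$.
\end{lemma}

\begin{proof}
Regard the sets $X_\theta(K)$ as subsets of $X(K)^G$. No $X_i$ contains another, so an inclusion between two of these sets forces their labels to agree.

If $H$ fixes $c$ and $\bar\tau(c)=d$, then
\[
\tau(X_{(c,H)}(K))\subset X_{(d,H_0)}(K)=\tau(X_{(c_0,H_0)}(K)).
\]
The injectivity of $\tau$ gives $X_{(c,H)}(K)\subset X_{(c_0,H_0)}(K)$, so $c=c_0$.

Now let $c$ be the configuration fixed by $H$ that agrees with $c_0$ on a set of representatives of $H\backslash G$. Every $y\in X_{(d,H)}(K)$ has a preimage in $X_{(c_0,H_0)}(K)$. This preimage is fixed by $H$, since $\tau$ is injective and equivariant, so it lies in $X_{(c,H)}(K)$. Thus
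\[
X_{(d,H)}(K)\subset\tau(X_{(c,H)}(K))\subset X_{(\bar\tau(c),H)}(K).
\]
It follows that $\bar\tau(c)=d$ and that $(c,H)$ is full. By the previous paragraph, $c=c_0$.
\end{proof}

\begin{lemma}\label{l:across}
The map $\hat\tau$ is injective on $\bigcup_{\theta\in\PP}X_\theta(L)\subset\hat X(L)^G$.
\end{lemma}

\begin{proof}
Let $(c,H)$ and $(c',H')$ be full, and suppose that $x\in X_{(c,H)}(L)$ and $x'\in X_{(c',H')}(L)$ have the same image $y$. Then $H''=\langle H,H'\rangle$ fixes $y$. By Lemma~\ref{l:up}, $c=c'$ and $(c,H'')$ is full. So $y$ has a preimage $x''\in X_{(c,H'')}(L)$. As $\hat\tau$ is injective on each of $X_{(c,H)}(L)$ and $X_{(c,H')}(L)$, we get $x=x''=x'$.
\end{proof}

For finite $F\ni1$, let $\RR_F$ be the set of types $(c,H)$ for which there is a full type $(c_0,H_0)$ with
\[
\bar\tau(c_0)|_F=\bar\tau(c)|_F,\qquad H_0\cap F\subset H.
\]
These sets are clopen, contain $\PP$, and decrease as $F$ grows. If $(c,H)$ lies in all of them, the compactness of $\PP$ gives a single $(c_0,H_0)$ that works for all $F$, and $(c,H)$ is full by Lemma~\ref{l:up}. Hence
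\begin{equation}\label{e:cap}
\bigcap_F\RR_F=\PP.
\end{equation}

\begin{lemma}\label{l:uniform}
For all sufficiently large finite $F\subset G$, the following hold.
\begin{enumerate}[label=\rm(\roman*)]
\item If $\theta,\theta'\in\RR_F$, $x\in X_\theta(L)$, $x'\in X_{\theta'}(L)$, and $\hat\tau(x)|_F=\hat\tau(x')|_F$, then $x(1)=x'(1)$.
\item There is a finite $E\supset F$ such that $X_\theta|_{EM}\to X_{\theta^*}|_E$ is not surjective for any $\theta\notin\RR_F$.
\item For every $N$ there is a finite $R\supset FM$ with the following property. Each variety $X_\theta|_R$ has a closed subset of codimension at least $N$ outside which $\hat\tau_R(p)$ determines $p(1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i). The pairs $(\theta,\theta')\in\RR_F^2$ for which the implication fails form a closed set, which decreases as $F$ grows. A pair belonging to all these sets would consist of full types by \eqref{e:cap}. By (A1), it would contradict Lemma~\ref{l:across}. By compactness, the set is empty for large $F$.

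(ii). The set of types for which this morphism is not surjective is open and increases with $E$. These sets cover the compact set $\Theta\setminus\RR_F$.

(iii). For each single $\theta$, some $R$ works by Theorem~\ref{t:lf}.(ii). The set of types for which a given $R$ works is open, because the condition depends only on $X_\theta|_R$. It increases with $R$, because pull-back along a projection preserves codimension. We conclude by the compactness of $\Theta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
We first show that every type is full. Otherwise, by \eqref{e:cap}, we can choose $F$ as in Lemma~\ref{l:uniform} with $\RR_F\ne\Theta$. Take $E$ from (ii), and then $R$ from (iii) with $N=|E|\dim X+1$. Declare the types in $\RR_F$ regular and the others singular. Condition (C1) holds by the definition of $\RR_F$.

Once $F$, $E$, and $R$ are fixed, Lemma~\ref{l:uniform} involves only finitely many varieties, morphisms, and closed subsets. Its assertions say that certain constructible sets are empty, non-empty, or of bounded dimension. By (A6), we can specialize the $X_i$, the local rule of $\hat\tau$, and these closed subsets to a finite field $\F_{q_0}$, so that the assertions remain true over $\overline{\F}_{q_0}$ and the $X_i$ remain geometrically irreducible of the same dimensions. After enlarging $\F_{q_0}$, each of the finitely many morphisms in (ii) omits an $\F_{q_0}$-point.

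Let $q$ be a large power of $q_0$, and put $A_i=X_i(\F_q)$. We obtain a cellular automaton with finite alphabet $\bigsqcup_iA_i$ lying over $\bar\tau$. It satisfies (C2) and (C3) by (i) and (ii). By (A7), the $A_i$ are non-empty, $a=O(q^{\dim X})$, and (iii) gives (C4) with $\varepsilon=Cq^{-N}$ for a constant $C$. Therefore
\[
\gamma a^{|E|}=O\bigl(q^{-N+|E|\dim X}\log q\bigr)=O(q^{-1}\log q),
\]
and (C5) holds for large $q$. Theorem~\ref{t:crit} now contradicts the surjunctivity of $G$.

So every type is full. Lemma~\ref{l:up}, with $H=H_0=\{1\}$, shows that $\bar\tau$ is injective. Since $G$ is surjunctive, $\bar\tau$ is bijective. Every point of $\hat X(K)^G$ thus belongs to $X_{\theta^*}(K)$ for some full type $\theta$. Hence $\hat\tau$ is surjective on $K$-points, and so is $\tau$.

Finally, all types lie in $\RR_F$, so Lemma~\ref{l:uniform}.(i) shows that $\hat\tau$ is reversible. The map $\tau^{-1}$ is obtained by lifting each letter with a fixed set-theoretic section of $\hat X(K)\to X(K)$, applying $\hat\tau^{-1}$, and projecting back. It is therefore a cellular automaton.
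\end{proof}

\section{Counter-examples}\label{s:ex}

None of the hypotheses of Theorem~\ref{t:main} can be dropped. If $G$ is not surjunctive, the conclusion fails for a finite variety. As observed in \cite{CCP}, it fails over $\Q$ for the map $x\mapsto x^3$ on the projective line, and it fails for the scheme $\bigsqcup_{\N}\operatorname{Spec}K$, which is not of finite type.

The next example shows that the genericity assumption in Theorem~\ref{t:lf}.(i) is needed.

\begin{example}\label{ex:scalars}
Let $K=\{a_0,a_1,\dots\}$ be countable and algebraically closed. Put $X_n=\A^1\setminus\{a_n\}$, $Y_n=\A^2$, and
\[
f(x)_n=\bigl(x_n-x_{n+1},\ (x_n-x_{n+1})x_n\bigr)\qquad(n\in\N).
\]
A non-constant sequence $x$ is determined by $f(x)$. No $K$-point of $\prod_nX_n$ is constant, so $f$ is injective on $K$-points. However, all constant sequences with value in $L\setminus K$ are sent to $0$. Moreover, $0$ lies in the prodiscrete closure of the image of the $K$-points, but not in that image.
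\end{example}

\appendix
\section{Algebraic varieties}\label{s:app}

Let $K\subset k\subset L$ be algebraically closed fields with $|K|=|k|<|L|$. The \emph{locus} over $k$ of an $L$-point of a variety is the smallest closed reduced $k$-subvariety containing it. It is irreducible, and the point is said to be \emph{generic} in it over $k$. Every irreducible $k$-variety has a generic $L$-point. Over an algebraically closed field, products preserve irreducibility, reducedness, and normality.

\begin{enumerate}[label=(A\arabic*)]
\item Consider constructible conditions defined over $k$ on countably many unknown $L$-points of varieties, each involving finitely many unknowns. If every finite subfamily has a solution, so does the whole family. This is the saturation of $L$; see \cite[Section~4.3]{Mar}.
\item Two $L$-points with the same locus over $k$ are conjugate under $\Aut(L/k)$.
\item Images of constructible sets under morphisms of varieties are constructible. A constructible set defined over $K$ has a $K$-point if and only if it has an $L$-point. For a $K$-variety $Z$, the set $Z(K)$ is Zariski dense in $Z_k$.
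\item A dominant morphism of irreducible reduced varieties is flat on a dense open subset. A flat morphism from a variety to an irreducible variety is open, and is dominant on each irreducible component \cite[6.9.1, 2.4.6, 2.3.4]{EGA}.
\item A dominant quasi-finite morphism from an irreducible variety to an irreducible normal variety is universally open \cite[14.4.4]{EGA}.
\item Finitely many varieties, morphisms, and constructible sets over $K$ have models over a finitely generated subring $S\subset K$. Emptiness, dimension, irreducibility, and surjectivity are the same for the geometric fibers over a dense open subset of $\operatorname{Spec}S$ as over $K$ \cite[\S\S8--9]{EGA}. This open subset contains a point with finite residue field.
\item For a variety $Z$ over $\F_{q_0}$, one has $|Z(\F_q)|=O(q^{\dim Z})$ as $q$ runs over the powers of $q_0$. If $Z$ is geometrically irreducible, then $|Z(\F_q)|\sim q^{\dim Z}$ \cite{LW}.
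\end{enumerate}

\end{document}
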